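\documentclass[11pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Exact Quantum State Merging with Classical Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entanglement cost of quantum state merging when no error is allowed and classical communication is free in both directions. Let $\Pi$ project onto the support of the state shared by the sender $A$ and the receiver $B$. The net cost is known to be at least $\log\|\Tr_A\Pi\|$ ebits, but the known general exact protocol can exceed this value by an arbitrary amount. We give a three-message strategy that comes within seven ebits of it for every state. Hence $\log\|\Tr_A\Pi\|$ is the optimal zero-error rate. We also find the zero-error rate region for any number of senders, and the zero-error distillable entanglement of every maximally correlated state.
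\end{abstract}

\section{Introduction}
A sender and a receiver hold the two parts $A$ and $B$ of a quantum state $\rho$. In \emph{state merging}, the sender has to pass her part to the receiver while preserving all correlations with a purifying reference system. Local operations and classical communication (LOCC) are free, and the cost is the net number of ebits consumed. Horodecki, Oppenheim and Winter~\cite{HOW} showed that, for many copies and vanishing error, the optimal rate is the conditional entropy $H(A|B)_\rho$, which can be negative. They also found the rate region for several senders. One-shot bounds~\cite{Berta,DBWR,DH} and error exponents~\cite{BCY} have been obtained since. The protocols in these works rest on approximate decoupling and make a nonzero error.

We study \emph{exact} merging, in which the final state has to be correct for every sequence of measurement outcomes. The classical counterpart is zero-error source coding with side information. With one-way communication this is a graph colouring problem~\cite{Wits}. With free feedback it is easy, because the receiver can announce the list of values that he considers possible; see~\cite{Orl}. A quantum receiver cannot do the same. A measurement that reveals anything about the source disturbs its correlations with the reference.

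Yamasaki and Murao~\cite{YM} investigated exact merging for general states. Improving a bound from~\cite{Berta}, they proved that the cost is at least
\begin{equation}\label{eq:intro}
\log\Lambda,\qquad \Lambda:=\|\Tr_A\Pi\|,
\end{equation}
where $\Pi$ projects onto the support of $\rho$ and $\|\cdot\|$ is the operator norm. The quantity $\log\Lambda$ is a conditional R\'enyi entropy of order zero. They also constructed an exact one-way protocol from the Koashi--Imoto decomposition of the state. When this decomposition is trivial, the protocol amounts to teleporting $A$, whatever the value of $\Lambda$. In~\cite{YM2} they exhibited a state for which two-way communication saves entanglement in the one-shot setting without a catalyst. To our knowledge, the gap between these bounds has remained open, both for one copy and for the asymptotic rate.

The closest positive results concern the distillation of ebits. From a pure state, ebits can be extracted with certainty at the rate $-\log\Lambda$~\cite{MK}. Ambainis and Gottesman~\cite{AG} considered $n$ ebits hit by a Pauli error from a known set $\mathcal E$, so that $\Lambda=|\mathcal E|/2^n$. By choosing Pauli measurements adaptively they obtain $-\log\Lambda-O(1)$ perfect ebits. For general states, a smoothed version of $-\log\Lambda$ gives a one-shot hashing bound with nonzero error~\cite{BD}. Zero-error distillation from mixed states has also been analyzed for classes of operations larger than LOCC~\cite{WD,RFWG}.

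\subsection{Our contribution}
We prove that every state can be merged exactly at a net cost of at most $\log\Lambda+7$ ebits. Thus the lower bound~\eqref{eq:intro} is tight up to an absolute constant, and $n$ copies cost $n\log\Lambda+O(1)$. For $m$ senders holding $A_1,\dots,A_m$, we show that the zero-error rate region consists of the vectors $(e_1,\dots,e_m)$ with
$$
\sum_{i\in T}e_i\ \ge\ \log\|\Tr_{A_T}\Pi\|\qquad\text{for all nonempty }T\subseteq\{1,\dots,m\}.
$$
Feedback is essential. For every $d\ge3$ we give a source whose rate is one ebit with feedback and $\log d$ ebits without it. As an application, we obtain a zero-error analogue of the hashing inequality and a formula for the zero-error distillable entanglement of maximally correlated states under LOCC.

The main new tool is Lemma~\ref{lem:feedback}. It says that decoupling with a \emph{constant} relative error in operator norm can be made \emph{exact} by one round of feedback, at the price of one ebit per sender.

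\subsection{Outline}
Section~\ref{sec:prelim} contains the definitions and the known results that we use. The merging strategy and our main result, Theorem~\ref{th:main}, appear in Section~\ref{sec:upper}. Lower bounds with and without feedback are proved in Section~\ref{sec:lower}. Section~\ref{sec:distill} treats distillation, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
All physical systems are finite-dimensional, $\log$ is the binary logarithm, and $[m]:=\{1,\dots,m\}$. For $e\in\mathbb R^m$ and $T\subseteq[m]$ we put $e(T):=\sum_{i\in T}e_i$. We write $I$ for an identity operator and often omit identity factors in tensor products. Subscripts on a state indicate its marginals. The maximally entangled state of Schmidt rank $K$ is denoted by $\Phi_K$ and counts as $\log K$ ebits.

A \emph{source} is a state $\rho$ on $A_1\otimes\dots\otimes A_m\otimes B$. Sender $i$ holds $A_i$ and the receiver holds $B$. Let $S$ be the support of $\rho$, let $s:=\dim S$, and let $\Pi$ be the projector onto $S$. For $T\subseteq[m]$ put $A_T:=\bigotimes_{i\in T}A_i$ and
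$$
\Lambda_T:=\|\Tr_{A_T}\Pi\|.
$$
In particular $\Lambda_\emptyset=1$. For $m=1$ we write $A$ and $\Lambda$ for $A_1$ and $\Lambda_{\{1\}}$. Passing from $\rho$ to $\rho^{\otimes n}$ replaces $\Lambda_T$ by $\Lambda_T^n$.

\begin{definition}
Let $\varphi$ be a purification of $\rho$ with an inaccessible reference system $R$. An \emph{exact merging strategy} with parameters $(K_i,L_i)_{i\in[m]}$ is a finite-round LOCC protocol among the senders and the receiver that performs
$$
\varphi\otimes\bigotimes_{i}\Phi_{K_i}\ \longmapsto\ \varphi\otimes\bigotimes_i\Phi_{L_i}.
$$
Here $\Phi_{K_i}$ and $\Phi_{L_i}$ are shared by sender $i$ and the receiver, and on the right-hand side the receiver holds all of $A_1,\dots,A_m,B$. The \emph{cost} of sender $i$ is $\log(K_i/L_i)$.
\end{definition}

For $m=1$ this is the definition in~\cite{YM}. Entanglement that is supplied and later returned is called a \emph{catalyst}.

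\begin{definition}
The \emph{zero-error rate region} $\mathcal R(\rho)$ is the set of $e\in\mathbb R^m$ for which there are exact merging strategies for $\rho^{\otimes n}$, $n\ge1$, whose parameters satisfy
$$
\limsup_{n\to\infty}\frac1n\log\frac{K_i}{L_i}\le e_i\qquad\text{for all }i\in[m].
$$
\end{definition}

Fix an orthonormal basis $\ket{v_1},\dots,\ket{v_s}$ of $S$ and put
$$
\ket\psi:=\frac1{\sqrt s}\sum_{r=1}^s\ket r_R\ket{v_r}.
$$
Each of the vectors $\ket\varphi$, $\ket\psi$ is obtained from the other by a linear map on the reference, and such a map commutes with any protocol. So, as observed in~\cite{YM}, a strategy is exact for $\varphi$ if and only if it is exact for $\psi$. From now on we use $\psi$ and $R=\C^s$. Complementary marginals of a pure state have the same nonzero eigenvalues. Therefore the operators $X_T:=s\,\psi_{RA_T}$ satisfy
\begin{equation}\label{eq:X}
X_\emptyset=I_R,\qquad \|X_T\|=\Lambda_T.
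\end{equation}
Taking the partial trace of $X_{\{i\}}\le\Lambda_{\{i\}}I$ over $A_i$ gives
\begin{equation}\label{eq:dL}
\Lambda_{\{i\}}\dim A_i\ge1.
\end{equation}

We use two elementary facts. The first is the \emph{uniqueness of purifications}: if two pure states have the same marginal on all systems outside the receiver's laboratory, then he can turn one into the other by a local operation. The second concerns a register $C$ of qubits with dimension $D$. Its $D^2$ \emph{Pauli strings}, the tensor products of the identity and the three Pauli matrices, satisfy
\begin{equation}\label{eq:twirl}
\frac1{D^2}\sum_P PYP=\frac{I_C}{D}\otimes\Tr_CY
\end{equation}
for every operator $Y$ on $C$ and any further systems.

We also need two known results on random matrices.

\begin{lemma}[{Collins and Male~\cite[Th.~1.5 and Cor.~2.3]{CM}}]\label{lem:CM}
Let $z$ be a noncommutative polynomial in $p$ variables and their adjoints, with square matrices of a fixed size as coefficients. Evaluate $z$ at $p$ independent Haar-distributed $g\times g$ unitaries. As $g\to\infty$, the norm of the result converges almost surely to the norm of $z$ evaluated at the generators of the free group $\mathbb F_p$, acting on $\ell^2(\mathbb F_p)$ by left translation.
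\end{lemma}

\begin{lemma}[{Matrix Chernoff bound; see~\cite[Th.~1.1]{Tropp}}]\label{lem:Chernoff}
Let $Z_1,Z_2,\dots$ be finitely many independent random $k\times k$ matrices with $0\le Z_j\le rI$ and $\sum_j\mathbb EZ_j=I$. Then
$$
\Pr\Big\{\Big\|\sum_jZ_j-I\Big\|>\frac12\Big\}\le 2k\exp\Big(-\frac1{10r}\Big).
$$
\end{lemma}

\section{Upper Bound on the Entanglement Cost}\label{sec:upper}
The goal of this section is the following one-shot statement.

\begin{theorem}\label{th:main}
Let $\rho$ be a source with $m$ senders, and let $e\in\mathbb R^m$ satisfy
\begin{equation}\label{eq:region}
e(T)\ge\log\Lambda_T\qquad\text{for all nonempty }T\subseteq[m].
\end{equation}
Then there is an exact merging strategy for $\rho$ in which all $K_i$ and $L_i$ are powers of two and
$$
\log\frac{K_i}{L_i}\le e_i+2\log m+7\qquad\text{for all }i\in[m].
$$
It uses three rounds of classical communication: to the receiver, from the receiver, and to the receiver again.
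\end{theorem}

\subsection{Merging strategy}\label{sec:strategy}
Enlarging $A_i$ changes neither the task nor the numbers $\Lambda_T$. So we assume that $d_i:=\dim A_i$ is a power of two. As in~\cite{HOW}, the aim is to leave the senders with maximally mixed registers that are independent of $R$ and of each other. The uniqueness of purifications then lets the receiver finish. We reach this aim through an intermediate state of the following kind.

\begin{definition}\label{def:almost}
Let sender $i$ hold a register $C_i$ of one or more qubits. Put $D_i:=\dim C_i$ and $D:=\prod_iD_i$. A pure state of $R$, $C_1,\dots,C_m$ and the receiver's systems is \emph{almost decoupled} if its marginal on $RC_1\cdots C_m$ has the form
\begin{equation}\label{eq:omega}
\omega=\frac1{sD}\Big(I+\sum_{i=1}^mH_i\Big),
\end{equation}
where the $H_i$ are Hermitian operators on $RC_1\cdots C_m$ with $\Tr_{C_i}H_i=0$ and $\sum_i\|H_i\|\le1/2$.
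\end{definition}

The strategy has three phases. It depends on powers of two $N_i$ and $g_i\ge2$, and on unitaries $U_{i,1},\dots,U_{i,N_i}$ acting on $C_i:=A_i\otimes\C^{g_i}$. These are fixed in advance.
\medskip

\textbf{Mixing Phase:} Sender $i$ joins her half of $\Phi_{g_i}$ to $A_i$, which forms $C_i$. She applies the isometry
$$
\frac1{\sqrt{N_i}}\sum_{q=1}^{N_i}\ket q\otimes U_{i,q}
$$
and teleports the register containing $q$ to the receiver, using $\Phi_{N_i}$. We will choose the unitaries so that the resulting state is almost decoupled.
\medskip

\textbf{Feedback Phase:} For a tuple $P=(P_1,\dots,P_m)$, where $P_i$ is a Pauli string on $C_i$, define
\begin{equation}\label{eq:omegaP}
\omega_P:=\frac1{sD}\Big(I+\sum_{i=1}^m\big(H_i-P_iH_iP_i\big)\Big).
\end{equation}
The receiver performs a measurement whose outcomes are the tuples $P$, and after which the global state is pure with marginal $\omega_P$. He sends $P_i$ to sender $i$.
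\medskip

\textbf{Final Phase:} Sender $i$ measures the observable $P_i$. If $P_i=I$, she measures her first qubit in the computational basis instead. She reports the one-bit outcome and maps the corresponding eigenspace onto $\C^{D_i/2}$. The receiver then applies a local operation that depends on $P$ and on the reported bits.
\medskip

The parameters of this strategy are
\begin{equation}\label{eq:KL}
K_i=N_ig_i,\qquad L_i=D_i/2=d_ig_i/2.
\end{equation}

\subsection{Analysis of the strategy}
We begin with the last two phases.

\begin{lemma}\label{lem:feedback}
Starting from any almost decoupled state, the Feedback Phase and the Final Phase can be carried out so that every sequence of outcomes produces $\psi\otimes\bigotimes_i\Phi_{D_i/2}$, with $A_1,\dots,A_m,B$ held by the receiver.
\end{lemma}

\begin{proof}
The sum in~\eqref{eq:omegaP} is Hermitian and traceless, and its norm is at most $2\sum_i\|H_i\|\le1$. Hence every $\omega_P$ is a density operator. By~\eqref{eq:twirl} and $\Tr_{C_i}H_i=0$, the average of $P_iH_iP_i$ over $P_i$ vanishes. There are $D^2$ tuples $P$, so
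$$
\frac1{D^2}\sum_P\omega_P=\omega.
$$
Choose purifications $\ket{\Omega_P}$ of the states $\omega_P$ on a common auxiliary system. Then $D^{-1}\sum_P\ket{\Omega_P}\ket P$ is a purification of $\omega$. By the uniqueness of purifications, the receiver can convert the given state into this one, with the auxiliary system and the register $\ket P$ in his laboratory. Measuring the latter register realizes the Feedback Phase. This is the usual way of steering to an ensemble~\cite{HJW}.

Let $F_i$ be the projector that corresponds to the outcome of sender $i$ in the Final Phase. It has rank $D_i/2$, and $P_iF_i=F_iP_i=\pm F_i$. Both statements remain true when $P_i=I$. With $F:=I_R\otimes F_1\otimes\dots\otimes F_m$ we get $FP_iH_iP_iF=FH_iF$ for every $i$. Therefore
$$
F\omega_PF=\frac{F}{sD}.
$$
Thus, after the senders' operations, the global state is pure and its marginal outside the receiver's laboratory is the maximally mixed state on $R\otimes\bigotimes_i\C^{D_i/2}$. The target state is pure and has the same marginal. The receiver knows all outcomes, so he can produce the target by a local operation.
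\end{proof}

\begin{remark}
Since $\Tr_{C_i}(H_i-P_iH_iP_i)=0$, all states $\omega_P$ have the same marginal on $R$. So the feedback carries no information about the source. Its effect is to move the decoupling error into the off-diagonal blocks of a measurement, and to tell the senders which measurement that is.
\end{remark}

We turn to the Mixing Phase. Decoupling by a mixture of unitaries goes back to~\cite{GPW}. We need an estimate in operator norm with no logarithmic dependence on the dimensions. The norm computation below is the standard proof of the operator-valued Voiculescu inequality~\cite{Voi,Junge}, which we include for completeness.

\begin{lemma}\label{lem:mix}
Let $d=\dim A$, let $N\ge1$ be an integer, and put $\theta:=d/N$. Let $\varepsilon>0$, and let $\mathcal Y$ be a finite family of positive semidefinite operators $Y$ on $A\otimes W$, where the system $W$ may depend on $Y$. For every sufficiently large $g$ there are unitaries $U_1,\dots,U_N$ on $A\otimes\C^g$ such that the map
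\begin{equation}\label{eq:M}
\M(Y):=\frac dN\sum_{q=1}^NU_q\,(Y\otimes I_g)\,U_q^\dagger
\end{equation}
satisfies, for all $Y\in\mathcal Y$,
$$
\big\|\M(Y)-I_{A\otimes\C^g}\otimes\Tr_AY\big\|\le\theta\|Y\|+2\sqrt{\theta\,\|Y\|\,\|\Tr_AY\|}+\varepsilon.
$$
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the free group on the generators $u_{q,a},v_{q,a}$ with $q\in[N]$ and $a\in[d]$, acting on $\ell^2(\mathbb F)$. The generators with first index $q$ and their inverses will be called \emph{$q$-letters}. For a finite linear combination $z$ of group elements with matrix coefficients, let $\tau(z)$ be the coefficient of the identity. Let $\zeta$ be a primitive $d$th root of unity and define
\begin{equation}\label{eq:V}
V_q:=\frac1{\sqrt d}\sum_{a,c}\zeta^{ac}\,\ketbra ca\otimes v_{q,c}u_{q,a}.
\end{equation}
This operator is unitary, because it is the Fourier matrix multiplied on each side by a block-diagonal unitary. For $Z=\sum_{a,b}\ketbra ab\otimes Z_{ab}$ on $A\otimes W$ we have
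$$
V_qZV_q^\dagger=\frac1d\sum_{a,b,c,c'}\zeta^{ac-bc'}\,\ketbra c{c'}\otimes Z_{ab}\otimes v_{q,c}u_{q,a}u_{q,b}^{-1}v_{q,c'}^{-1}.
$$
The group element is trivial exactly when $a=b$ and $c=c'$. Hence
\begin{equation}\label{eq:design}
\tau(V_qZV_q^\dagger)=\frac{I_A}d\otimes\Tr_AZ.
\end{equation}

Fix $Y\in\mathcal Y$, and put $Y_W:=\Tr_AY$ and $x_q:=d\,V_qYV_q^\dagger-I\otimes Y_W$. Both terms in $x_q$ are positive semidefinite with norm at most $d\|Y\|$, so $\|x_q\|\le d\|Y\|$. Applying~\eqref{eq:design} to $Y$ and $Y^2$, and using $Y^2\le\|Y\|Y$, we obtain
\begin{equation}\label{eq:moments}
\tau(x_q)=0,\qquad \tau(x_q^2)=I_A\otimes\big(d\Tr_A(Y^2)-Y_W^2\big)\le d\,\|Y\|\,\|Y_W\|\,I.
\end{equation}

Let $E_q$ project onto the span of the reduced words that begin with a $q$-letter, and let $E_q^\perp:=I-E_q$. The projectors $E_1,\dots,E_N$ are mutually orthogonal. Suppose that $w$ is a nonempty reduced word in $q$-letters, and that $w'$ is a reduced word, possibly empty, that does not begin with a $q$-letter. Then $ww'$ is reduced and begins with a $q$-letter. Consequently,
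\begin{equation}\label{eq:compress}
E_q^\perp zE_q^\perp=\tau(z)\otimes E_q^\perp
\end{equation}
whenever $z$ involves only $q$-letters. For $z=x_q$ this gives
$$
x_q=E_qx_qE_q+y_q+y_q^\dagger,\qquad\text{where } y_q:=x_qE_q^\perp=E_qx_qE_q^\perp.
$$
The operators $E_qx_qE_q$ live on orthogonal subspaces, so their sum has norm at most $d\|Y\|$. The operators $y_q$ have orthogonal ranges. By~\eqref{eq:compress} for $z=x_q^2$ and by~\eqref{eq:moments}, their sum $y$ satisfies
$$
y^\dagger y=\sum_qE_q^\perp x_q^2E_q^\perp=\sum_q\tau(x_q^2)\otimes E_q^\perp\le Nd\,\|Y\|\,\|Y_W\|\,I.
$$
Altogether,
\begin{equation}\label{eq:free}
\Big\|\frac1N\sum_qx_q\Big\|\le\theta\|Y\|+2\sqrt{\theta\,\|Y\|\,\|Y_W\|}.
\end{equation}

Now replace the generators in~\eqref{eq:V} by independent Haar-distributed $g\times g$ unitaries. Then $V_q$ becomes a unitary $U_q$ on $A\otimes\C^g$, and the polynomial $\frac1N\sum_qx_q$ becomes $\M(Y)-I\otimes Y_W$. By Lemma~\ref{lem:CM}, its norm converges almost surely to the left-hand side of~\eqref{eq:free}. Since $\mathcal Y$ is finite, almost every realization works for all $Y\in\mathcal Y$ once $g$ is large enough.
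\end{proof}

It remains to apply Lemma~\ref{lem:mix} to one sender after another, while keeping control of all marginals.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\eta:=1/(25m^2)$ and $\delta:=(3/2)^{1/m}-1$. We have $(1+\sqrt\eta)^{2m}\le\exp(2/5)<3/2$, which means
\begin{equation}\label{eq:eta}
\eta+2\sqrt\eta<\delta.
\end{equation}
By~\eqref{eq:dL} and~\eqref{eq:region}, $d_i2^{e_i}\ge1$. So there is a power of two $N_i$ with
\begin{equation}\label{eq:N}
25m^2d_i2^{e_i}\le N_i<50m^2d_i2^{e_i}.
\end{equation}
In particular, $\theta_i:=d_i/N_i\le\eta2^{-e_i}$.

We choose maps $\M_1,\dots,\M_m$ of the form~\eqref{eq:M} in this order, where $\M_j$ takes $A_j$ to $C_j$ and uses $N_j$ unitaries. For $0\le j\le m$ and $T\subseteq\{j+1,\dots,m\}$, define the positive semidefinite operator
$$
Y_{j,T}:=(\M_1\otimes\dots\otimes\M_j)\big(X_{[j]\cup T}\big)\qquad\text{on }RC_1\cdots C_jA_T.
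$$
We maintain the bound
\begin{equation}\label{eq:invariant}
\|Y_{j,T}\|\le(1+\delta)^j\,2^{e(T)}\qquad\text{for all }T\subseteq\{j+1,\dots,m\}.
\end{equation}
For $j=0$ it follows from~\eqref{eq:X} and~\eqref{eq:region}.

Suppose that $\M_1,\dots,\M_{j-1}$ have been chosen and that~\eqref{eq:invariant} holds for $j-1$. For $T\subseteq\{j+1,\dots,m\}$, put $Y:=Y_{j-1,T\cup\{j\}}$ and $\beta_T:=(1+\delta)^{j-1}2^{e(T)}$. The earlier maps do not act on $A_j$, so $\Tr_{A_j}Y=Y_{j-1,T}$. The induction hypothesis gives
$$
\theta_j\|Y\|\le\eta\beta_T,\qquad\|\Tr_{A_j}Y\|\le\beta_T.
$$
Apply Lemma~\ref{lem:mix} to this finite family of operators $Y$, with $\varepsilon:=(\delta-\eta-2\sqrt\eta)\min_T\beta_T$, which is positive by~\eqref{eq:eta}. Take for $g_j\ge2$ a sufficiently large power of two. The resulting map $\M_j$ satisfies
\begin{equation}\label{eq:step}
\|Y_{j,T}-I_{C_j}\otimes Y_{j-1,T}\|\le(\eta+2\sqrt\eta)\beta_T+\varepsilon\le\delta\beta_T
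\end{equation}
for all these sets $T$. The triangle inequality now yields~\eqref{eq:invariant} for $j$.

Use the unitaries of $\M_1,\dots,\M_m$ in the Mixing Phase. Each sender's half of $\Phi_{g_i}$ is maximally mixed, so the channel from $A_i$ to $C_i$ realized by this phase is $\M_i/D_i$. The marginal on $RC_1\cdots C_m$ is therefore $\omega=Y_{m,\emptyset}/(sD)$. Define
$$
H_j:=\big(Y_{j,\emptyset}-I_{C_j}\otimes Y_{j-1,\emptyset}\big)\otimes I_{C_{j+1}\cdots C_m}.
$$
Since $Y_{0,\emptyset}=I_R$, the sum of the $H_j$ telescopes and~\eqref{eq:omega} holds. Since $\M_j/D_j$ preserves the trace, we have $\Tr_{C_j}Y_{j,\emptyset}=D_jY_{j-1,\emptyset}$, and so $\Tr_{C_j}H_j=0$. By~\eqref{eq:step} with $T=\emptyset$,
$$
\sum_{j=1}^m\|H_j\|\le\sum_{j=1}^m\delta(1+\delta)^{j-1}=(1+\delta)^m-1=\frac12.
$$
Thus the state after the Mixing Phase is almost decoupled, and the strategy is exact by Lemma~\ref{lem:feedback}. By~\eqref{eq:KL} and~\eqref{eq:N},
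$$
\frac{K_i}{L_i}=\frac{2N_i}{d_i}<100\,m^2\,2^{e_i},
$$
and $\log100<7$.
\end{proof}

\subsection{Size of the catalyst}
The proof above gives no bound on the dimensions $g_i$. We show that this does not matter for many copies. We also show that, for one sender, a small catalyst suffices in the one-shot setting if we accept a doubly logarithmic overhead.

\begin{theorem}\label{th:catalyst}
\leavevmode
\begin{enumerate}
\item[(a)] Let $e$ satisfy~\eqref{eq:region} and let $\varepsilon>0$. There is a constant $c$ such that, for every $n$, the source $\rho^{\otimes n}$ has an exact merging strategy with
$$
\log\frac{K_i}{L_i}\le n(e_i+\varepsilon)+c,\qquad\log K_i\le n\max\{e_i+\varepsilon,0\}+c\qquad\text{for all }i\in[m].
$$
\item[(b)] Let $m=1$ and let $d=\dim A\ge2$ be a power of two. Then $\rho$ has an exact merging strategy with $L=d/2$ and
$$
\log\frac KL\le\log\Lambda+\log\ln(2ds)+5.
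$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix an integer $b\ge(2\log m+7)/\varepsilon$. Theorem~\ref{th:main}, applied to $\rho^{\otimes b}$ and the vector $be$, gives a strategy in which sender $i$ supplies $k_i$ ebits and gets back $l_i$ ebits, with $k_i-l_i\le b(e_i+\varepsilon)$. Run it on $t:=\lfloor n/b\rfloor$ blocks in succession, reusing the returned ebits. Teleport the remaining copies with $r_i\le b\lceil\log\dim A_i\rceil$ ebits. An initial supply of $k_i+t\max\{k_i-l_i,0\}+r_i$ ebits is enough for sender $i$, and her net cost is $t(k_i-l_i)+r_i$. The numbers $b$, $k_i$ and $l_i$ do not depend on $n$, which proves (a).

(b) Run the Mixing Phase without an ancilla, so that $C=A$. Use $N:=\lfloor10\,d\Lambda\ln(2ds)\rfloor+1$ independent, uniformly random Pauli strings $U_q$. By~\eqref{eq:X} and~\eqref{eq:twirl}, the matrices $Z_q:=\frac dNU_qX_{\{1\}}U_q^\dagger$ satisfy the assumptions of Lemma~\ref{lem:Chernoff} with $k=ds$ and $r=d\Lambda/N$. The resulting probability bound is less than one. So for some fixed choice of the $U_q$, the operator $H:=\sum_qZ_q-I$ has norm at most $1/2$. Moreover $\Tr_AH=0$, and the marginal after the Mixing Phase is $(I+H)/(sd)$. Lemma~\ref{lem:feedback} gives an exact strategy with $K=N$ and $L=d/2$. By~\eqref{eq:dL},
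$$
\frac KL\le20\Lambda\ln(2ds)+\frac2d\le22\Lambda\ln(2ds).\qedhere
$$
\end{proof}

By part (a), a sender with a negative rate has to borrow only a bounded number of ebits. Part (b) gives the rate $\log\Lambda$ for one sender without using Lemma~\ref{lem:CM}.

\section{Lower Bounds on the Entanglement Cost}\label{sec:lower}
We first show that the conditions~\eqref{eq:region} are necessary. For one sender this is the bound of Yamasaki and Murao~\cite{YM}. The general case follows by applying their majorization argument to every cut.

\begin{theorem}\label{th:converse}
Every exact merging strategy for $\rho$ satisfies $\sum_{i\in T}\log(K_i/L_i)\ge\log\Lambda_T$ for all $T\subseteq[m]$.
\end{theorem}

\begin{proof}
Place $R$ and the senders in $T$ on one side, and all other parties on the other. The strategy is an LOCC transformation between two pure states across this cut. By Nielsen's theorem~\cite{Nielsen}, such a transformation cannot decrease the largest squared Schmidt coefficient. By~\eqref{eq:X}, this coefficient is initially $\Lambda_T/(s\prod_{i\in T}K_i)$. At the end it is $1/(s\prod_{i\in T}L_i)$.
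\end{proof}

\begin{corollary}\label{cor:region}
For every source, $\mathcal R(\rho)$ is the set of vectors that satisfy~\eqref{eq:region}. For one sender and every $n$, the infimum of the costs of exact merging strategies for $\rho^{\otimes n}$ lies between $n\log\Lambda$ and $n\log\Lambda+7$. If catalysts are forbidden, that is, if $L=1$, the optimal rate is $\max\{\log\Lambda,0\}$.
\end{corollary}

\begin{proof}
The first two claims follow from Theorems~\ref{th:main} and~\ref{th:converse} applied to $\rho^{\otimes n}$. For the last one, Theorem~\ref{th:converse} gives $K\ge\max\{\Lambda^n,1\}$. Conversely, use Theorem~\ref{th:catalyst}(a) and discard the returned entanglement.
\end{proof}

\begin{remark}
With vanishing error, the whole region is obtained by merging the senders one at a time and time sharing~\cite{HOW}. This fails at zero error. Let $m=2$, let $B$ be trivial, and let $S$ be spanned by the vectors $\ket{x}\ket{y}$ with $x,y\in[k]$ and the vectors $\ket x\ket x$ with $k<x\le k+k^2$. Then $\Lambda_{\{1\}}=\Lambda_{\{2\}}=k$ and $\Lambda_{\{1,2\}}=2k^2$, so the optimal sum rate is $2\log k+1$. Merging one sender while treating the other as part of the reference costs $\log(k+k^2)$. Merging the second then costs $\log k$, for a total of more than $3\log k$.
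\end{remark}

Next we show that feedback cannot be dispensed with, even for many copies and with an arbitrary catalyst. A strategy for $m=1$ is \emph{one-way} if only the sender communicates.

\begin{theorem}\label{th:oneway}
Let $m=1$ and $d=\dim A$. Suppose that the operators $\Tr_B\ketbra vw$ with $\ket v,\ket w\in S$ span the space of all operators on $A$. Then every one-way exact merging strategy for $\rho^{\otimes n}$ has cost at least $n\log d$.
\end{theorem}

\begin{proof}
The assumption is inherited by tensor powers, so let $n=1$. A one-way strategy is a sum of terms in which the sender applies a single Kraus operator $M\colon A\otimes\C^K\to\C^L$ and the receiver applies a channel. The target state is pure, so every term outputs a multiple of it. Take a term for which this multiple is nonzero. Tracing out the receiver gives
$$
M\,(X_{\{1\}}\otimes I_K)\,M^\dagger=c\,I_R\otimes I_L
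$$
for some $c>0$. The $(r,r')$ block of $X_{\{1\}}$ with respect to $R$ is $\Tr_B\ketbra{v_r}{v_{r'}}$, and its trace is $\delta_{rr'}$. These blocks span all operators on $A$. Hence $M(Y\otimes I_K)M^\dagger=c\Tr(Y)I_L$ for every $Y$. Write $M=\sum_a\bra a\otimes M_a$ and take $Y=\ketbra a{a'}$. This gives $M_aM_{a'}^\dagger=c\,\delta_{aa'}I_L$. So the $dL$ rows of $M_1,\dots,M_d$ are nonzero, mutually orthogonal vectors in $\C^K$, and $K\ge dL$.
\end{proof}

For an example, suppose that the sender holds one copy of an unknown pure state $\ket\phi\in\C^d$ and the receiver holds $b$ further copies. Then $S$ is the symmetric subspace of $(\C^d)^{\otimes(b+1)}$. Theorem~\ref{th:oneway} applies, because the operators $\ketbra\phi\phi$ span all operators on $\C^d$. By Schur's lemma, $\Tr_A\Pi$ is a multiple of the projector onto the symmetric subspace of $(\C^d)^{\otimes b}$. Comparing traces gives
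$$
\Lambda=\binom{d+b}{b+1}\Big/\binom{d+b-1}{b}=\frac{d+b}{b+1}.
$$
For $b=d-2$ the zero-error rate is exactly one ebit. Every one-way strategy, including the protocol of~\cite{YM}, needs $\log d$ ebits per copy.

\section{Zero-Error Entanglement Distillation}\label{sec:distill}
For a bipartite state $\rho$, let $L_n$ be the largest $L$ such that LOCC, without any additional entanglement, transforms $\rho^{\otimes n}$ exactly into $\Phi_L$. The \emph{zero-error distillable entanglement} is $E_0(\rho):=\limsup_n\frac1n\log L_n$. A state is \emph{maximally correlated} if its support lies in the span of the vectors $\ket{aa}$, $a\in[d]$, for some local orthonormal bases. Part (a) below is a zero-error analogue of the hashing inequality~\cite{DW}.

\begin{theorem}\label{th:distill}
\leavevmode
\begin{enumerate}
\item[(a)] For every bipartite state, either $E_0(\rho)=0$ or $E_0(\rho)\ge-\log\Lambda$.
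\item[(b)] For every maximally correlated state, $E_0(\rho)=-\log\Lambda=-\log\max_a\bra{aa}\Pi\ket{aa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $E_0(\rho)>0$ and $\Lambda<1$. Let $0<\varepsilon<-\log\Lambda$. By Theorem~\ref{th:catalyst}(a), $n$ copies of $\rho$ and at most $c$ ebits yield at least $n(-\log\Lambda-\varepsilon)-c$ ebits. Since $E_0(\rho)>0$, a fixed number of additional copies supplies the initial ebits. Now let $n\to\infty$ and then $\varepsilon\to0$.

(b) Here $\Tr_A\Pi=\sum_a\bra{aa}\Pi\ket{aa}\,\ketbra aa$, which gives the second equality.

For the upper bound on $E_0(\rho)$, let an LOCC channel $\mathcal L$ map $\rho^{\otimes n}$ to $\Phi_L$. The operator $Q:=\mathcal L^\dagger(\Phi_L)$ satisfies $0\le Q\le I$ and $\Tr Q\rho^{\otimes n}=1$. Hence $Q\ge\Pi^{\otimes n}$. Let $\sigma:=\ketbra{aa}{aa}$ for a maximizing $a$. The state $\mathcal L(\sigma^{\otimes n})$ is separable, so
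$$
\Lambda^n\le\Tr Q\sigma^{\otimes n}=\Tr\Phi_L\mathcal L(\sigma^{\otimes n})\le\frac1L.
$$

For the lower bound we may assume $\Lambda<1$. We reach an almost decoupled state without teleportation. Write
$$
\ket\psi=\frac1{\sqrt s}\sum_a\ket{w_a}_R\ket a_A\ket a_B,\qquad\text{where }\ \sum_a\ketbra{w_a}{w_a}=I_R\ \text{ and }\ \|w_a\|^2=\bra{aa}\Pi\ket{aa}\le\Lambda.
$$
Suppose that $D\ge2$ is a power of two with
\begin{equation}\label{eq:D}
10\,D\Lambda\ln(2sD)<1.
\end{equation}
For a uniformly random function $f\colon[d]\to[D]$, the matrices $Z_a:=D\,\ketbra{w_a}{w_a}\otimes\ketbra{f(a)}{f(a)}$ satisfy the assumptions of Lemma~\ref{lem:Chernoff} with $k=sD$ and $r=D\Lambda$. By~\eqref{eq:D}, we can fix $f$ such that $H:=\sum_aZ_a-I$ has norm at most $1/2$.

Let $\zeta$ be a primitive $d$th root of unity. The operators
$$
M_j:=\frac1{\sqrt d}\sum_a\zeta^{ja}\,\ketbra{f(a)}a,\qquad j\in[d],
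$$
map $A$ to $C:=\C^D$ and satisfy $\sum_jM_j^\dagger M_j=I$. The sender performs this measurement and announces $j$. The receiver applies $\ket a\mapsto\zeta^{-ja}\ket a$. For every outcome, the state becomes $s^{-1/2}\sum_a\ket{w_a}_R\ket{f(a)}_C\ket a_B$. Its marginal on $RC$ is $(I+H)/(sD)$, and $\Tr_CH=0$. By Lemma~\ref{lem:feedback}, the parties obtain $\Phi_{D/2}$ exactly.

Apply this to the maximally correlated state $\rho^{\otimes n}$, which has parameters $\Lambda^n$ and $s^n$. For any $0<\gamma<-\log\Lambda$, condition~\eqref{eq:D} holds with $D=2^{\lfloor\gamma n\rfloor}$ once $n$ is large. Hence $E_0(\rho)\ge\gamma$.
\end{proof}

\section{Conclusion}\label{sec:concl}
With classical feedback, the entanglement cost of exact state merging equals $\log\|\Tr_A\Pi\|$ up to seven ebits. The zero-error rate region for several senders is described by the same quantity, evaluated on each set of senders. Several questions remain. We have not optimized the additive constant, and we do not know whether the term $2\log m$ in Theorem~\ref{th:main} is necessary. Our results do not determine the one-shot cost without a catalyst, or the zero-error rate of one-way strategies for a general source. We also do not know whether $\Lambda<1$ always implies $E_0(\rho)>0$. If it does, the inequality in Theorem~\ref{th:distill}(a) holds for every state.

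\end{document}
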